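\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}

\title{Isoperimetric inequalities for the magnetic Neumann problem with several Aharonov-Bohm poles and variable field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} Colbois, Provenzano and Savo proved that, for one Aharonov-Bohm pole of flux $\nu\in(0,\frac12]$, the disk centered at the pole maximizes the lowest Neumann eigenvalue among planar or hyperbolic domains of given area. We prove that it remains the only maximizer among \emph{all} magnetic fields of total flux at most $\nu$, on domains of any topology in surfaces of Cartan-Hadamard type. The threshold $\frac12$ is optimal. For two poles with \emph{arbitrary} fluxes, in the Euclidean or hyperbolic plane, we show that the maximizer is a pair of equal disks with half-integer fluxes. The analogous statement in the plane is false for three or more poles. On the sphere we find the sharp bound for all domains: it is given by two antipodal caps.

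\section{Introduction}

Among planar domains of fixed area, the disk has the largest first positive Neumann eigenvalue. This is the inequality of Szeg\"o and Weinberger \cite{Sz,We}. The next eigenvalue is largest for two equal disks \cite{GNP,BH}. On the sphere, caps are optimal among the domains of a hemisphere \cite{AB} and among simply connected domains of area at most $2\pi$ \cite{Ba}, but not among all domains \cite{BLMN}.

\smallskip
With a magnetic potential the lowest Neumann eigenvalue is usually positive, and one can try to maximize it. For one Aharonov-Bohm pole, Colbois, Provenzano and Savo \cite{CPS} proved that the centered disk is the maximizer in $\R^2$ and $\mathbb H^2$. They obtained the same result in $\mathbb S^2$ for domains in the hemisphere around the pole, and for simply connected domains of area at most $2\pi$ which avoid its antipode. Michetti, Provenzano and Savo \cite{MPS} removed this area restriction and treated simply connected surfaces with curvature bounded above. Chen and Yang \cite{CY} extended their result to the harmonic mean of the first two eigenvalues.

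These sharp results concern a single pole, or two opposite poles on a closed surface. For closed potentials on planar domains with $n$ holes, Colbois and Savo \cite{CS} proved that $|\Omega|\lambda_1\le544\pi n$, which is sharp in its order of growth. For a constant field on simply connected planar domains, Fournais and Helffer \cite{FH} asked whether the disk is the maximizer, and Colbois, L\'ena, Provenzano and Savo \cite{CLPS} proved this for weak fields. The question of non-constant fields is raised in \cite[\S5.1]{FH}.

\smallskip
In this paper the field varies together with the domain. We first prove that, up to total flux $\frac12$, symmetrizing both the domain and the field increases the eigenvalue. The field may change sign and have any number of poles, and the domain may have holes. A two-sided version of the argument settles the problem of \cite{CPS} on the sphere, with no assumption on the domain. We then drop all restrictions on the fluxes and fix the number $N$ of poles. We find the maximizer for $N=2$, and we determine all lists of fluxes for which $N$ disjoint disks are optimal in the plane.

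\smallskip
Several ideas come from earlier work. Test functions which are constant on the level lines of a stream function, and the associated Riccati equation, are used in \cite{CLPS,MPS}. For stream functions on domains with holes see e.g.\ \cite{HS}. Our treatment of two poles combines Weinberger's argument \cite{We}, a folding as in \cite{BH}, and functions vanishing along cuts as in \cite{HHOO,CS}. The new point there is that two complementary systems of cuts together have exactly the energy density of half-integer poles, whatever the fluxes are.

\section{Notation and statement of results}

Let $M$ be an oriented Riemannian surface diffeomorphic to the plane or the sphere, with Gaussian curvature $K$. Throughout, $\Omega\ne M$ is a non-empty, relatively compact open set with Lipschitz boundary. We call it a \emph{domain} if it is connected.

A \emph{potential} is a real one-form $A$, smooth outside a finite set $P=\{p_1,\dots,p_N\}$ of \emph{poles}, such that $A-\nu_j\,d\arg z_j$ extends smoothly across $p_j$. Here $z_j$ is a holomorphic coordinate centered at $p_j$, and $\nu_j\neq0$ is the \emph{flux} of $p_j$. Outside $P$ we write $dA=b\,dv$, and we define the signed measure
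$$
\mu=\sum_j\nu_j\delta_{p_j}+\frac{b}{2\pi}\,dv .
$$
With $d^Au=du-iuA$, the lowest magnetic Neumann eigenvalue is
$$
\lambda_1(\Omega,A)=\inf_{0\ne u\in H^1_A(\Omega)}\frac{\int_\Omega|d^Au|^2}{\int_\Omega|u|^2},
$$
see Appendix \ref{setting}. It depends on the $\nu_j$ only modulo $\Z$.

\smallskip
For $\kappa V<4\pi$, let $B_\kappa(V)$ be the geodesic disk of area $V$ in the simply connected space form of curvature $\kappa$. In polar coordinates its metric is $dr^2+\theta(r)^2dt^2$. An open set isometric to some $B_\kappa(V)$ is called a \emph{model disk}. We put
$$
\Lambda_\kappa(V,\nu)=\lambda_1(B_\kappa(V),\nu\,dt).
$$
This is strictly increasing in $\nu\in[0,\frac12]$. For $\nu\in(0,\frac12]$ one has $\Lambda_0(V,\nu)=\pi\zeta_\nu^2/V$, where $\zeta_\nu$ is the first positive zero of the derivative of the Bessel function $J_\nu$ \cite[Appendix B.3]{CPS}.

\medskip
The first result holds in each of the following situations.
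\begin{enumerate}
\item[(H)] $M$ is complete and simply connected, $K\le\kappa\le0$, and $\Omega$ is arbitrary.
\item[(S)] $\Omega$ is a simply connected domain, $K\le\kappa$ on $\Omega$, and $\kappa|\Omega|<4\pi$.
\end{enumerate}
Let $H_0,\dots,H_n$ be the components of $M\setminus\Omega$, where $H_0$ is the non-compact one if there is one. We call $H_1,\dots,H_n$ the \emph{holes}; under (S) there are none. The \emph{total flux} is
$$
\Phi=\Phi_0+\frac1{2\pi}\int_\Omega|b|,\qquad\text{where}\quad
\Phi_0=\sum_{p_j\in\Omega}|\nu_j|+\sum_{i=1}^n|\mu(H_i)|.
$$
After a change of gauge, each term of $\Phi_0$ can be replaced by its distance to $\Z$. Let $|b|^*$ be the decreasing rearrangement of $|b|$ on $\Omega$, and let $s(r)$ be the area of the model disk of radius $r$. The \emph{symmetrized potential} on $B_\kappa(|\Omega|)$ is
\begin{equation}\label{defm}
A^*=\frac{m(s(r))}{2\pi}\,dt,\qquad m(s)=2\pi\Phi_0+\int_0^s|b|^*.
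\end{equation}
Thus poles and holes are merged into one pole at the center, and the rest of the field is rearranged to be radially decreasing.

\begin{thm}\label{T1}
Assume {\rm(H)} or {\rm(S)}, and let $0<\Phi\le\frac12$. Then
\begin{equation}\label{main}
\lambda_1(\Omega,A)\le\lambda_1\big(B_\kappa(|\Omega|),A^*\big)\le\Lambda_\kappa(|\Omega|,\Phi).
\end{equation}
The first and last terms are equal if and only if $\Omega$ is a model disk, $b=0$ in $\Omega$, and the only pole in $\Omega$ is its center.
\end{thm}

For one pole and $b=0$ this gives \cite[Theorems 1 and 3]{CPS} and the comparison with caps in \cite{MPS}. The proof gives the first inequality for any $\Phi>0$, provided that $A^*$ has a radial ground state. For a constant field this is the inequality of \cite{CLPS}.

The threshold $\frac12$ is optimal. Indeed, two disjoint planar disks of radii $\zeta_{1/2}$ and $\zeta_\eps$, with fluxes $\frac12$ and $\eps$ at their centers, have $|\Omega|\lambda_1=\pi\zeta_{1/2}^2+\pi\zeta_\eps^2$. This exceeds the value of a centered disk with any flux.

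\smallskip
The next result allows total flux up to $1$, and needs no topological assumption on the sphere. We write $\mu^\pm$ for the positive and negative parts of $\mu$.

\begin{thm}\label{T2}
Let $M$ be as in {\rm(H)}, or let $M=\mathbb S^2$ and $\kappa=1$. Let $\nu\in(0,\frac12]$ and assume that $\mu^+(M)\le\nu$ and $\mu^-(M)\le\nu$. Then, for every $\Omega$,
$$
\lambda_1(\Omega,A)\le\Lambda_\kappa(|\Omega|/2,\nu).
$$
Equality holds if and only if $\Omega$ is the union of two disjoint model disks of equal area and $\mu=\nu(\delta_p-\delta_{p'})$, where $p,p'$ are their centers.
\end{thm}

\begin{cor}\label{Csphere}
On $\mathbb S^2$ let $A=\nu\,dt$, with poles $\pm x_0$ and $\nu\in(0,\frac12]$. For every $V\in(0,4\pi)$,
$$
\max_{|\Omega|=V}\lambda_1(\Omega,A)=\Lambda_1(V/2,\nu)>\Lambda_1(V,\nu).
$$
This is also the supremum over smooth doubly connected domains of area $V$ which contain $x_0$ and not $-x_0$.
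\end{cor}

Hence, for every area, the single cap of \cite[Theorems 2 and 3]{CPS} and \cite{MPS} stops being optimal once the assumptions on the domain are dropped.

\smallskip
We now allow arbitrary fluxes.

\begin{thm}\label{T3}
Let $M$ be $\R^2$ or $\mathbb H^2$, with curvature $\kappa$, and let $b=0$. If $A$ has two poles, in any position and with any fluxes, then for every $\Omega$
$$
\lambda_1(\Omega,A)\le\Lambda_\kappa\big(|\Omega|/2,\tfrac12\big).
$$
More generally, $\lambda_1(\Omega,A)\le\Lambda_\kappa(|\Omega|/N,\frac12)$ if $A$ has $N$ poles lying on one geodesic. Equality holds if and only if all fluxes belong to $\frac12+\Z$ and $\Omega$ is the union of $N$ disjoint equal disks centered at the poles.
\end{thm}

\begin{cor}\label{Choles}
For every closed potential on a planar domain $\Omega$ with two holes and no poles in $\overline\Omega$,
$$
|\Omega|\,\lambda_1(\Omega,A)<2\pi\zeta_{1/2}^2=8.53\dots,
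$$
and the constant is optimal.
\end{cor}

The constant given by \cite{CS} in this case is $1088\pi$.

\smallskip
It is natural to expect $N$ disjoint disks to be optimal for $N$ poles in general. The last theorem says exactly when this is so. Let $S(\nu_1,\dots,\nu_N)$ be the supremum of $|\Omega|\lambda_1(\Omega,A)$ over all $\Omega\subset\R^2$ and all positions of $N$ distinct poles with these fluxes, with $b=0$. Write $\|\nu\|={\rm dist}(\nu,\Z)$.

\begin{thm}\label{T4}
Let $\nu_1,\dots,\nu_N\notin\Z$. Then
$$
S(\nu_1,\dots,\nu_N)\ge\pi\sum_{j=1}^N\zeta_{\|\nu_j\|}^2,
$$
with equality if and only if $N=1$, or $N=2$ and $\nu_1+\nu_2\in\Z$. In particular, the bound $|\Omega|\lambda_1\le N\pi\zeta_{1/2}^2$ holds for all configurations of $N$ poles if and only if $N\le2$.
\end{thm}

Beyond these ranges we do not determine the optimal constants.

\medskip
{\bf Open problem 1.} Find the supremum of $|\Omega|\lambda_1(\Omega,A)$ in the plane, among fields of total flux at most $\Phi$, when $\Phi>\frac12$.

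\medskip
{\bf Open problem 2.} Find the supremum of $S(\nu_1,\nu_2,\nu_3)$ over all fluxes.

\medskip
Section \ref{comparison} contains a general comparison theorem. In Section \ref{applications} we deduce from it Theorems \ref{T1} and \ref{T2} and Corollary \ref{Csphere}. Section \ref{poles} contains the proofs of Theorem \ref{T3}, Corollary \ref{Choles} and Theorem \ref{T4}. Appendix \ref{setting} describes the functional setting and the approximation by connected domains, and Appendix \ref{radial} treats the radial problem.

\section{A comparison theorem along level lines}\label{comparison}

In this section and the next we assume that no pole lies on $\bd\Omega$. This is no restriction (Appendix \ref{gauge}). We begin by choosing a gauge.

\begin{lemma}\label{stream}
There is a continuous function $\phi:M\to[-\infty,+\infty]$ with the following properties.
\begin{enumerate}[i)]
\item $\phi$ vanishes on $H_0$, is constant on each $H_i$, and is smooth on $\Omega\setminus P$. Near a pole $p_j\in\Omega$, the function $\phi-\nu_j\log|z_j|$ is smooth.
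\item $A=\star d\phi+d\xi$ on $\Omega\setminus P$, for a smooth real function $\xi$.
\item For almost every $\tau$, the set $\{\phi=\tau\}$ is a compact regular level set contained in $\Omega\setminus P$, and
\begin{equation}\label{flux}
\frac1{2\pi}\int_{\{\phi=\tau\}}|\nabla\phi|=
\begin{cases}
\mu(\{\phi<\tau\})&\text{if $\{\phi<\tau\}$ is relatively compact,}\\
-\mu(\{\phi>\tau\})&\text{if $\{\phi>\tau\}$ is relatively compact.}
\end{cases}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\phi_0$ with compact support in $\Omega$, smooth outside $P$ and equal to $\nu_j\log|z_j|$ near each $p_j\in\Omega$. As $\star d\log|z|=d\arg z$, the form $A-\star d\phi_0$ is smooth on $\overline\Omega$.

Let $\mathcal H$ be the space of real $H^1$ functions on $M$ which vanish on $H_0$ and are constant on each $H_i$. It is the sum of $H^1_0(\Omega)$ and an $n$-dimensional space of smooth functions, and it is complete for the Dirichlet norm. Let $\star d\phi_1$ be the $L^2(\Omega)$-orthogonal projection of $A-\star d\phi_0$ onto $\star d\mathcal H$. Put $\phi=\phi_0+\phi_1$ and $\omega=A-\star d\phi$. Then
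\begin{equation}\label{orth}
\int_\Omega d\chi\wedge\omega=0\qquad\text{for all }\chi\in\mathcal H.
\end{equation}
In particular $d\omega=0$ in $\Omega$, so $\phi_1$ has smooth and bounded Laplacian there. Hence $\phi_1$ is smooth in $\Omega$ and continuous up to the Lipschitz boundary \cite[Chapter 8]{GT}. This proves i).

A smooth Jordan curve $c\subset\Omega$ separates $M$. So there is $\chi\in\mathcal H$ which passes from $0$ to $1$ across a thin collar of $c$ and is locally constant elsewhere. Then \eqref{orth} gives $\int_c\omega=0$. Therefore $\omega$ is exact, which is ii).

Finally, iii) follows from Sard's theorem, from ii), and from Stokes' formula $\int_{\bd E}A=2\pi\mu(E)$.
\end{proof}

Let $\psi$ be either $\phi$ or $-|\phi|$. We put $V=|\Omega|$ and
$$
\tau_0=\inf\psi,\quad\tau_1=\sup\psi,\quad E_\tau=\{\psi<\tau\},\quad\Gamma_\tau=\{\psi=\tau\},\quad a(\tau)=|E_\tau\cap\Omega|.
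$$
The sets $E_\tau$ are subsets of $M$ and may contain holes. By the continuity of $\psi$, we have $0<a<V$ on $(\tau_0,\tau_1)$.

\medskip
{\bf Assumptions.} Let $\Lambda>0$, let $m,G$ be positive continuous functions on $(0,V)$ with $m$ bounded, and let $X\in C[0,V]\cap C^1(0,V)$. We assume:
\begin{enumerate}
\item $\int_{\Gamma_\tau}|\nabla\psi|\le m(a(\tau))$ and $|\Gamma_\tau|^2\ge G(a(\tau))$ for almost every $\tau\in(\tau_0,\tau_1)$;
\item $|X|<m$ and $X'=\dfrac{m^2-X^2}{G}-\Lambda$ on $(0,V)$;
\item $X(0)\ge0\ge X(V)$, where the first inequality is strict if $\tau_0=-\infty$ and the second is strict if $\tau_1=+\infty$.
\end{enumerate}

\begin{thm}\label{comp}
Under Assumptions 1--3, $\lambda_1(\Omega,A)\le\Lambda$. If equality holds, then $a$ is continuous on $\R$ and, for almost every $\tau\in(\tau_0,\tau_1)$, both inequalities in Assumption 1 are equalities and $|\nabla\psi|$ is constant on $\Gamma_\tau$.
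\end{thm}

\begin{proof}
Let $q=X(a)/m(a)$ on $(\tau_0,\tau_1)$ and $q=0$ elsewhere, and put $f(\tau)=\exp\int_0^\tau q$. We have $|q|<1$. By Assumption 3, $f$ decays exponentially at each infinite end of $(\tau_0,\tau_1)$. Hence $f$ is bounded and Lipschitz.

We use the test function $u=e^{i\xi}f(\psi)$. By Lemma \ref{stream},
$$
|d^Au|^2=\big(1+q(\psi)^2\big)f(\psi)^2|\nabla\psi|^2
$$
almost everywhere. The coarea formula and Assumption 1 give
\begin{equation}\label{energy}
\int_\Omega|d^Au|^2\le\int_{\tau_0}^{\tau_1}m(a)(1+q^2)f^2\,d\tau<\infty.
\end{equation}
Moreover $\int_\Omega|u|^2=\int_\R f^2\,da$, as a Stieltjes integral.

By the coarea formula and the Cauchy-Schwarz inequality, for almost every $\tau\in(\tau_0,\tau_1)$,
\begin{equation}\label{CS}
a'(\tau)\ge\int_{\Gamma_\tau}\frac1{|\nabla\psi|}\ge\frac{|\Gamma_\tau|^2}{\int_{\Gamma_\tau}|\nabla\psi|}\ge\frac{G(a)}{m(a)}.
\end{equation}
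The function $Y(s)=X(s)+\Lambda s$ is strictly increasing, with $Y'=(m^2-X^2)/G$. So $d(Y\circ a)$ is a positive measure, and by \eqref{CS} its absolutely continuous part has density at least $m(a)(1-q^2)$ on $(\tau_0,\tau_1)$.

We now integrate the differential of $f^2\cdot(X\circ a)$ over $\R$. Since $f'=qf$ and $X(a)q=m(a)q^2$ on $(\tau_0,\tau_1)$,
\begin{align*}
0&\ge X(V)f(+\infty)^2-X(0)f(-\infty)^2\\
&=\int_\R f^2\,d(Y\circ a)-\Lambda\int_\R f^2\,da+2\int_{\tau_0}^{\tau_1}m(a)q^2f^2\,d\tau\\
&\ge\int_{\tau_0}^{\tau_1}m(a)(1+q^2)f^2\,d\tau-\Lambda\int_\Omega|u|^2 .
\end{align*}
Together with \eqref{energy}, this proves the inequality.

If equality holds, then $d(Y\circ a)$ has no atoms, so $a$ is continuous. Moreover all inequalities in \eqref{CS} are equalities almost everywhere, which gives the remaining assertions.
\end{proof}

The following lemma will identify the equality cases.

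\begin{lemma}\label{rigid}
Let $\tau_0<\tau'\le\tau_1$ and $\nu>0$. Suppose that $|E_\tau|\to0$ as $\tau\downarrow\tau_0$. Suppose also that, for almost every $\tau\in(\tau_0,\tau')$, the set $E_\tau$ is a model disk contained in $\Omega$, $|\mu|(E_\tau)=\nu$, and $|\nabla\psi|$ is constant on $\Gamma_\tau$. Then $E_{\tau'}$ is a model disk, and $\mu=\pm\nu\delta_p$ on $E_{\tau'}$, where $p$ is its center.
\end{lemma}

\begin{proof}
We have $\overline{E_\sigma}\subset E_\tau$ for $\sigma<\tau$, and the diameters tend to zero. So the disks shrink to a point $p$. It follows that $|\mu|(\{p\})=\nu$ and that $\mu$ vanishes on $E_{\tau'}\setminus\{p\}$.

Therefore $\tau-\psi$ is a multiple of the Green function of $E_\tau$ with pole $p$. A model disk is conformal to the unit disk with a radial conformal factor, and the Poisson kernel $(1-|p|^2)/|z-p|^2$ is constant on $|z|=1$ only for $p=0$. Hence the disks $E_\tau$ are centered at $p$, and so is their union $E_{\tau'}$.
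\end{proof}

\section{Application to fields of bounded flux}\label{applications}

Put $G_\kappa(s)=s(4\pi-\kappa s)$, the squared perimeter of $B_\kappa(s)$. For $\kappa V<4\pi$, let $m$ be Lipschitz, concave and non-decreasing on $[0,V]$, and positive on $(0,V]$. Define
\begin{equation}\label{Lm}
\Lambda[m]=\min_{g\ne0}\frac{\int_0^V\big(G_\kappa g'^2+m^2g^2/G_\kappa\big)ds}{\int_0^Vg^2\,ds}.
\end{equation}
We use two facts proved in Appendix \ref{radial}. First, if $m\le\pi$, then $\Lambda[m]$ is the lowest eigenvalue of $B_\kappa(V)$ with potential $\frac1{2\pi}m(s(r))\,dt$. Second, there is $X\in C[0,V]\cap C^1(0,V]$ with
\begin{equation}\label{riccati}
X'=\frac{m^2-X^2}{G_\kappa}-\Lambda[m]\ \text{ and }\ |X|<m\ \text{ on }(0,V],\qquad X(0)=m(0),\quad X(V)=0.
\end{equation}

We also use the classical isoperimetric inequality of Bol and Fiala (see \cite{CF}). It says that a smooth Jordan domain $D$ with $K\le\kappa$ satisfies $|\bd D|^2\ge G_\kappa(|D|)$, with equality only for model disks. It extends to arbitrary topology as follows.

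\begin{lemma}\label{iso}
Let $E\ne\emptyset$ be a smooth open set, relatively compact in $M$ under {\rm(H)}, or in $\Omega$ under {\rm(S)}. Then $|\bd E|^2\ge G_\kappa(|E|)$, with equality only if $E$ is a model disk.
\end{lemma}

\begin{proof}
The components of $\bd E$ bound Jordan domains $D_i$, which lie in $\Omega$ under (S), and $|E|=\sum\pm|D_i|$. Extend $I=\sqrt{G_\kappa}$ to an even function on $\R$, with period $4\pi/\kappa$ if $\kappa>0$. Then $I(x)$ is an increasing function of the distance from $x$ to the zeros of $I$, and $\sqrt{G_\kappa(s)}/s$ is strictly decreasing. Hence $I(x+y)\le I(x)+I(y)$, with strict inequality unless $I(x)I(y)=0$. Thus
$$
I(|E|)\le\sum I(|D_i|)\le|\bd E|,
$$
and equality requires a single boundary curve, enclosing a model disk.
\end{proof}

\subsection{Symmetrization of the domain and of the field}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\psi=-|\phi|$, so that $\tau_1=0$. Take $m$ from \eqref{defm}, $G=G_\kappa$, $\Lambda=\Lambda[m]$, and $X$ from \eqref{riccati}. Assumption 2 holds. So does Assumption 3, because $\tau_0=-\infty$ only if $\Omega$ contains a pole, and then $m(0)>0$.

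For $\tau<0$, the set $E_\tau$ is the disjoint union of the relatively compact sets $\{\phi<\tau\}$ and $\{\phi>-\tau\}$. Each hole is contained in one of them or is disjoint from both. By \eqref{flux}, for almost every $\tau\in(\tau_0,0)$,
$$
\int_{\Gamma_\tau}|\nabla\psi|=2\pi\mu(\{\phi<\tau\})-2\pi\mu(\{\phi>-\tau\})\le2\pi\Phi_0+\int_{E_\tau\cap\Omega}|b|\le m(a(\tau)).
$$
By Lemma \ref{iso},
\begin{equation}\label{isolevel}
|\Gamma_\tau|^2\ge G_\kappa(|E_\tau|)\ge G_\kappa(a(\tau)).
\end{equation}
The second inequality holds under (H) because $G_\kappa$ is strictly increasing, and under (S) because $E_\tau\subset\Omega$.

Theorem \ref{comp} now gives $\lambda_1(\Omega,A)\le\Lambda[m]$, for any $\Phi>0$. As $m\le2\pi\Phi$, we also have $\Lambda[m]\le\Lambda[2\pi\Phi]$. For $\Phi\le\frac12$ these two inequalities are \eqref{main}.

\smallskip
Suppose that $\lambda_1(\Omega,A)=\Lambda_\kappa(V,\Phi)$. The assumptions of Theorem \ref{comp} also hold with the constant $2\pi\Phi$ in place of $m$, and for this choice we have equality. So $a$ is continuous, and \eqref{isolevel} consists of equalities for almost every $\tau$. For such $\tau$, the set $E_\tau$ is a model disk which contains no hole. Moreover
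$$
2\pi\Phi=\int_{\Gamma_\tau}|\nabla\psi|\le2\pi|\mu|(E_\tau)\le2\pi|\mu|(\Omega)\le2\pi\Phi .
$$
By Lemma \ref{rigid}, $E_0\subset\Omega$ is a model disk with center $p$, and $\mu=\pm\Phi\delta_p$ on $\Omega$. Since $a$ is continuous, $|E_0|=V$, so $E_0$ is dense in $\Omega$. Thus $\phi$ does not change sign, and it is harmonic in $\Omega\setminus\{p\}$. By the strong maximum principle it has no zero in $\Omega$, that is, $\Omega=E_0$. The converse follows from gauge invariance.
\end{proof}

\subsection{Fields of both signs and domains of $\mathbb S^2$}

\begin{proof}[Proof of Theorem \ref{T2}]
This time take $\psi=\phi$, $m=2\pi\nu$ and $\Lambda=\Lambda_\kappa(V/2,\nu)$. Let $X$ be given by \eqref{riccati} on $[0,V/2]$, and extend it by $X(V-s)=-X(s)$. Then Assumptions 2 and 3 hold with
$$
G(s)=G_\kappa(\min\{s,V-s\}).
$$
Let $\tau\in(\tau_0,\tau_1)$ be as in Lemma \ref{stream} iii). Among $\{\phi<\tau\}$ and $\{\phi>\tau\}$, let $F_\tau$ be the relatively compact one under (H), and one of least area on $\mathbb S^2$. By \eqref{flux},
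$$
\int_{\Gamma_\tau}|\nabla\phi|=2\pi|\mu(F_\tau)|\le2\pi\nu .
$$
We have $|F_\tau|\ge\min\{a(\tau),V-a(\tau)\}$, and $G_\kappa$ is strictly increasing on $[0,|F_\tau|]$. Lemma \ref{iso}, or the isoperimetric inequality on $\mathbb S^2$, gives
$$
|\Gamma_\tau|^2\ge G_\kappa(|F_\tau|)\ge G(a(\tau)).
$$
So Assumption 1 holds, and Theorem \ref{comp} gives the inequality.

\smallskip
Suppose that equality holds. For almost every $\tau>\tau_0$ with $a(\tau)<V/2$, the set $F_\tau$ is a model disk of area $a(\tau)$. Since $|\{\phi>\tau\}|\ge V-a(\tau)>a(\tau)$, we must have $F_\tau=E_\tau\subset\Omega$. Also $\mu(E_\tau)=\nu\ge\mu^+(M)$, so $|\mu|(E_\tau)=\nu$.

By Lemma \ref{rigid} and the continuity of $a$, these sets fill a model disk of area $V/2$, with a pole of flux $\nu$ at its center. The same argument for $-A$ gives a second such disk, disjoint from the first, with flux $-\nu$. The two poles exhaust $\mu$, and the two disks have full measure in $\Omega$. As $\Omega$ is Lipschitz, they are not tangent and their union is $\Omega$. The converse is clear.
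\end{proof}

\begin{proof}[Proof of Corollary \ref{Csphere}]
Here $\mu=\nu(\delta_{x_0}-\delta_{-x_0})$. By Theorem \ref{T2} the maximum is attained exactly by two antipodal caps of area $V/2$. In particular, the cap of area $V$ has a strictly smaller eigenvalue.

Remove a small concentric disk from the cap around $-x_0$, and join the two caps by a thin strip along a meridian. By Lemma \ref{join}, we obtain smooth doubly connected domains whose areas tend to $V$ and whose eigenvalues have lower limit at least $\Lambda_1(V/2,\nu)$. The area is restored to $V$ by a diffeomorphism $(r,t)\mapsto(h(r),t)$ which is $C^1$-close to the identity and supported near the boundary of the first cap. It preserves $A$ and changes Rayleigh quotients by a factor tending to $1$.
\end{proof}

\section{Poles with arbitrary fluxes}\label{poles}

\subsection{Two poles, and poles on a geodesic}

\begin{proof}[Proof of Theorem \ref{T3}]
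Let $B=B_\kappa(|\Omega|/N)$, let $R$ be its radius, and put $\Lambda=\Lambda_\kappa(|\Omega|/N,\frac12)$ and $W=1/(4\theta^2)$. Let $g(r)$ be the positive radial first eigenfunction of $B$ with flux $\frac12$. By \cite[Appendix B.1]{CPS}, $g'>0$ on $(0,R)$ and $\Lambda>W(R)$. Extend $g$ by $g(R)$ for $r>R$, and put
$$
F=g'^2+(W-\Lambda)g^2 .
$$
Then $\int_BF=0$. As $W$ is strictly decreasing, $F(r)<F(R)$ for $r>R$. For $0<r<R$ we have instead
$$
F(r)>(W(R)-\Lambda)g(r)^2\ge(W(R)-\Lambda)g(R)^2=F(R).
$$

Let $\ell$ be a geodesic containing the poles, and $\mathbf n$ a continuous unit normal along it. For $x\notin P$, let $r(x)$ be the distance from $x$ to $P$. Let $\eta(x)\in[0,\pi]$ be the angle, at a nearest pole, between $\mathbf n$ and the geodesic to $x$.

The points with a given nearest pole form a strip or a half-plane, bounded by perpendicular bisectors of consecutive poles. The reflection in such a bisector exchanges the two poles and preserves $\mathbf n$. Hence $\eta$ is well defined and locally Lipschitz on $M\setminus P$. In each of these regions $\eta$ is the absolute value of a polar angle, so almost everywhere
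\begin{equation}\label{angle}
|\nabla r|=1,\qquad|\nabla\eta|=1/\theta(r),\qquad\langle\nabla r,\nabla\eta\rangle=0 .
\end{equation}

Let $C_\pm$ be the union of the closed geodesic rays which leave the poles in the direction $\pm\mathbf n$. Then $\eta=0$ on $C_+$ and $\eta=\pi$ on $C_-$. Both $M\setminus C_+$ and $M\setminus C_-$ are simply connected, so $A=d\xi_\pm$ on $M\setminus C_\pm$. Define
$$
u_+=e^{i\xi_+}g(r)\sin\frac\eta2,\qquad u_-=e^{i\xi_-}g(r)\cos\frac\eta2 .
$$
Each function vanishes on the cuts where its phase jumps, so both are locally Lipschitz on $M\setminus P$. By \eqref{angle}, whatever the fluxes,
$$
|u_+|^2+|u_-|^2=g(r)^2,\qquad|d^Au_+|^2+|d^Au_-|^2=g'(r)^2+W(r)g(r)^2 .
$$
Using both as test functions and adding, we get
$$
\big(\lambda_1(\Omega,A)-\Lambda\big)\int_\Omega g(r)^2\le\int_\Omega F(r).
$$
The function $F-F(R)$ is positive for $r<R$ and negative for $r>R$. Therefore
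$$
\int_\Omega\big(F(r)-F(R)\big)\le\int_{\{r<R\}}\big(F(r)-F(R)\big)\le N\int_B\big(F-F(R)\big)=-|\Omega|F(R).
$$
Thus $\int_\Omega F(r)\le0$, which proves the inequality.

If equality holds, then $\Omega=\{r<R\}$ up to a null set, and the disks $B(p_j,R)$ are disjoint. As $\Omega$ is Lipschitz, it is their union. For such a union $\lambda_1=\min_j\Lambda_\kappa(|\Omega|/N,\|\nu_j\|)$, which equals $\Lambda$ exactly when $\|\nu_j\|=\frac12$ for all $j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Choles}]
Up to an exact form, the potential is a sum of two Aharonov-Bohm potentials, with one pole in each hole. So Theorem \ref{T3} gives the strict inequality. For optimality, take two equal disks with flux $\frac12$, remove a small concentric disk from each, and join them using Lemma \ref{join}.
\end{proof}

\subsection{When disjoint disks are not optimal}

\begin{proof}[Proof of Theorem \ref{T4}]
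We may assume that $\nu_j\in(-\frac12,\frac12]$. A disk $D_j$ of radius $R_j=\zeta_{|\nu_j|}$, with flux $\nu_j$ at its center, has lowest eigenvalue $1$. A disjoint union of such disks gives the lower bound. In the two stated cases, equality follows from Theorems \ref{T1} and \ref{T2}.

In every other case we construct $\Omega$ with $\lambda_1\ge1$ and $|\Omega|>\sum|D_j|$. If $N\ge3$ and $\nu_i+\nu_j\in\Z$ for all $i\ne j$, then all fluxes equal $\frac12$. Since further disks can be added far away, it suffices to treat three cases:
\begin{enumerate}[(a)]
\item $N=2$, $|\nu_1|,|\nu_2|<\frac12$ and $\nu_1+\nu_2\ne0$;
\item $N=2$, $\nu_1=\frac12$ and $|\nu_2|<\frac12$;
\item $N=3$ and $\nu_1=\nu_2=\nu_3=\frac12$.
\end{enumerate}

\emph{Step 1: the construction.} Place the disks mutually tangent in $\mathbb C$, with $D_1$ centered at $0$. The positive real axis points to the center of $D_2$ in (a) and (b), and to the centroid of the three centers in (c). Put $D=\bigcup D_j$.

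At each contact point take Cartesian coordinates $(x,y)$ whose $y$-axis is the common tangent. There the two circles are graphs $x=x_\pm(y)$, with $0\le x_+-x_-\le Cy^2$. For small $w>0$, let $T$ be the union of the necks
$$
\{x_-(y)\le x\le x_+(y),\ |y|<w\}.
$$
Then $\Omega=D\cup T$ is a Lipschitz domain with $|\Omega|>|D|$. Put $\eps=w^{11/4}$. We place the first pole at $p_1=\eps R_1$ and the others at the centers of their disks, and take $A=\sum\nu_j\,d\arg(z-p_j)$. Below, $c$ and $C$ are positive constants independent of $w$.

\smallskip
\emph{Step 2: the disks.} The automorphism $\Psi(z)=R_1(z+\eps R_1)/(R_1+\eps z)$ of $D_1$ maps $0$ to $p_1$, and
$$
|\Psi'|^2=1-4\eps\,{\rm Re}\,z/R_1+O(\eps^2).
$$
Given $u\in H^1_A(\Omega)$, pull it back by $\Psi$ on $D_1$. Then change the gauge on each $D_j$, smoothly in $\eps$, so that the potential becomes $\nu_j\,dt$. This gives a function $\tilde u$ on $D$, which has the same energy as $u|_D$ by conformal invariance.

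Let $\mathcal E$ be the direct sum of the first eigenspaces of the centered disks. Write $\tilde u=v+h$, with $v\in\mathcal E$ and $h$ orthogonal to $\mathcal E$ in $L^2(D)$. Let $\|v\|$ be the $L^2$ norm, and let $\|h\|_1^2$ be the energy of $h$ plus its squared $L^2$ norm. The spectral gap and the expansion of $|\Psi'|^2$ give
\begin{equation}\label{disks}
\int_D\big(|d^Au|^2-|u|^2\big)\ge c\|h\|_1^2+\eps L(v)-C\eps^2\|v\|^2,\qquad L(v)=\frac4{R_1}\int_{D_1}{\rm Re}\,z\,|v|^2 .
\end{equation}
The mixed term, of size $\eps\|v\|\|h\|_1$, has been absorbed by Young's inequality.

\smallskip
\emph{Step 3: the necks.} Near each contact point choose a gauge, smooth in $\eps$, in which $A=0$. In this gauge consider the jump
$$
[u](y)=u(x_+(y),y)-u(x_-(y),y).
$$
It is linear in $\tilde u$, so it splits as $[v]_\eps+[h]_\eps$, where $[v]_\eps(y)$ is smooth in $(y,\eps)$. Define a non-negative Hermitian form on $\mathcal E$ by
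$$
Q(v)=\sum\Big(\big|[v]_0(0)\big|^2+\big|[v]_0'(0)\big|^2\Big).
$$
Here and below the sums run over the contact points. We have $\int_{-w}^w|\alpha+\beta y|^2dy\ge\frac23w^3(|\alpha|^2+|\beta|^2)$. As $\eps\le w$, Taylor's formula gives
$$
\sum\int_{-w}^w|[v]_\eps|^2\ge cw^3Q(v)-Cw^5\|v\|^2 .
$$
The trace of $|h|\in H^1(D_j)$ belongs to $L^8(\bd D_j)$. By H\"older's inequality, the integral of $|h|^2$ over a boundary arc of length $O(w)$ is at most $Cw^{3/4}\|h\|_1^2$.

Let $e=\int_T|d^Au|^2$. Integrating along the segments $y={\rm const}$, which have length at most $Cw^2$, we find $\sum\int|[u]|^2\le Cw^2e$. Hence, for small $w$,
\begin{equation}\label{neck1}
\frac e2\ge w^{-1/2}\sum\int_{-w}^w|[u]|^2\ge cw^{5/2}Q(v)-Cw^{9/2}\|v\|^2-Cw^{1/4}\|h\|_1^2 .
\end{equation}
Integration along the same segments gives
\begin{equation}\label{neck2}
\int_T|u|^2\le Cw^2\sum\int_{-w}^w|u(x_-(y),y)|^2dy+Cw^4e\le Cw^3\|v\|^2+Cw^2\|h\|_1^2+\frac e2 .
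\end{equation}
Combining \eqref{disks}, \eqref{neck1} and \eqref{neck2}, we get for small $w$
$$
\int_\Omega\big(|d^Au|^2-|u|^2\big)\ge w^{11/4}\Big(cw^{-1/4}Q(v)+L(v)-Cw^{1/4}\|v\|^2\Big).
$$
Suppose that $L(v)>0$ whenever $v\ne0$ and $Q(v)=0$. As $\mathcal E$ has finite dimension, $kQ+L$ is then positive definite for some $k>0$. So the right-hand side is non-negative for small $w$, and $\lambda_1(\Omega,A)\ge1$.

\smallskip
\emph{Step 4: the kernel of $Q$.} It remains to check the condition on $L$. By \cite[Appendix B.3]{CPS}, in a local gauge where the potential vanishes, the first eigenspace of $D_j$ is spanned by
$$
J_{|\nu_j|}(r)e^{-i\nu_jt}\quad\text{if }|\nu_j|<\tfrac12,\qquad J_{1/2}(r)e^{\pm it/2}\quad\text{if }\nu_j=\tfrac12 .
$$
The condition $Q(v)=0$ says that $v$ and $\bd_yv$ match at each contact point. We will use that $\nu/\zeta_\nu$ is strictly increasing for $\nu>0$. This follows from
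$$
\frac{\zeta_\nu^2}{\nu^2}=\min_g\frac{\int_0^1(\nu^{-2}g'^2+r^{-2}g^2)\,r\,dr}{\int_0^1g^2\,r\,dr}.
$$

In case (a), at the contact point we have $\bd_yv=-i(\nu_1/R_1)v$ on $D_1$ and $\bd_yv=i(\nu_2/R_2)v$ on $D_2$. The two coefficients differ because $\nu_1\ne-\nu_2$. Hence $Q(v)=0$ forces $v=0$.

In case (b), write $v=J_{1/2}(r)(\alpha e^{it/2}+\beta e^{-it/2})$ on $D_1$. If $Q(v)=0$ and $v\ne0$, then $v$ does not vanish at the contact point, and we may normalize $\alpha+\beta=1$. Matching the derivatives gives $\alpha-\beta=2R_1\nu_2/R_2\in(-1,1)$, so $\alpha,\beta>0$. Then $|v|^2=J_{1/2}^2(\alpha^2+\beta^2+2\alpha\beta\cos t)$ on $D_1$, and $L(v)>0$.

In case (c), for $\eps=0$ the potential is exact on the closed triangle of the centers with its vertices removed. So one gauge serves all three contact points. On $D_j$ measure $t$ counterclockwise from the direction of the centroid, and write
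$$
v=J_{1/2}(r)\Big(\alpha_j\cos\frac t2+\beta_j\sin\frac t2\Big).
$$
The reflection in the common tangent of $D_i$ and $D_j$ exchanges the two disks and changes $t$ into $-t$. Hence the jump is a constant multiple of
$$
(\alpha_i-\alpha_j)\cos\frac t2+(\beta_i+\beta_j)\sin\frac t2 ,
$$
which has a double zero only if it vanishes identically. So $Q(v)=0$ means that $\alpha_i=\alpha_j$ and $\beta_i=-\beta_j$ for all three pairs, and therefore all $\beta_j$ vanish. If $v\ne0$, then $\alpha_1\neq0$ and $|v|^2=\frac12|\alpha_1|^2J_{1/2}^2(1+\cos t)$ on $D_1$. Again $L(v)>0$.

\smallskip
The last assertion of the theorem follows from Theorem \ref{T3} and from the strict inequality for $\nu_1=\dots=\nu_N=\frac12$, $N\ge3$.
\end{proof}

\appendix

\section{Setting}\label{setting}

\subsection{Functional setting and gauge invariance}\label{gauge}

The space $H^1_A(\Omega)$ consists of the functions $u\in L^2(\Omega)\cap H^1_{\rm loc}(\Omega\setminus P)$ with $d^Au\in L^2(\Omega)$. Truncation and logarithmic cut-offs show that the functions vanishing near $P$ are dense, so this is the form domain used in \cite{CPS}. The diamagnetic inequality $|\nabla|u||\le|d^Au|$ gives $|u|\in H^1(\Omega)$.

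If $A-A'$ is closed on $\Omega\setminus P$ and has periods in $2\pi\Z$, multiplication by $\exp(i\int(A-A'))$ identifies the two quadratic forms. Complex conjugation identifies the forms of $A$ and $-A$.

A pole $p_j\in\bd\Omega$ belongs to some $H_i$. It can be moved to an interior point $p'\notin P$ of $H_i$ by adding $\nu_j\,d\arg\frac{z-z(p')}{z-z(p_j)}$ to $A$, where $z$ is a uniformizing coordinate of $M$, finite at both points. This form is exact on $\Omega$, because no Jordan curve in $\Omega$ separates the two points. The move changes none of $\lambda_1$, $\mu(H_i)$ and $\mu^\pm(M)$.

\subsection{Small holes and thin strips}

\begin{lemma}\label{join}
\begin{enumerate}[i)]
\item Let $\nu\in(0,\frac12]$ and $\Omega_\eps=B_\kappa(V)\cap\{r>\eps\}$. Then $\liminf_{\eps\to0}\lambda_1(\Omega_\eps,\nu\,dt)\ge\Lambda_\kappa(V,\nu)$.
\item Let $\Omega$ be smooth. Let $\gamma\subset M\setminus P$ be a smooth simple arc which meets $\overline\Omega$ only at its ends, transversally. Then there are smooth sets $\Omega_\eps$, obtained by attaching a strip along $\gamma$, with $|\Omega_\eps|\to|\Omega|$ and $\liminf_{\eps\to0}\lambda_1(\Omega_\eps,A)\ge\lambda_1(\Omega,A)$.
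\end{enumerate}
\end{lemma}

\begin{proof}
i) Take normalized functions $u_\eps$ on $\Omega_\eps$ with bounded energy. The angular part of the energy is at least $\nu^2\int|u_\eps|^2/\theta^2$, so no mass concentrates at the center. By Rellich's theorem a subsequence converges, away from the center, to a normalized function on the disk. The claim follows from the weak lower semicontinuity of the energy.

\smallskip
ii) We may assume that $\lambda=\lambda_1(\Omega,A)>0$. Choose coordinates near $\gamma$ in which $\gamma=[-1,1]\times\{0\}$ and $\Omega=\{|x|>1\}$. Let $T=\{|x|\le1,\ |y|<\eps e^{k|x|}\}$, where $k\ge1$ and $k\eps e^k\le1$. Integration by parts gives, for real $h$,
$$
\int_0^1h^2e^{kx}dx\le\frac2k\,e^kh(1)^2+\frac4{k^2}\int_0^1h'^2e^{kx}dx .
$$
Apply this to $|u|$ along the curves $y=y_0e^{k|x|}$, and integrate over $|y_0|<\eps$. With $C$ independent of $k$ and $\eps$, we get
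$$
\int_T|u|^2\le\frac C{k^2}\int_T|d^Au|^2+C\int_{T\cap\bd\Omega}|u|^2 .
$$
Fix $k$ with $C\lambda\le k^2$. By the trace embedding into $L^4(\bd\Omega)$, the last term is $o(1)\int_\Omega|d^Au|^2$ as $\eps\to0$, uniformly in $u$. Hence $\lambda_1(\Omega\cup T,A)\ge\lambda-o(1)$.

Finally, for fixed $\eps$, round the corners of $\Omega\cup T$ through uniformly Lipschitz smooth sets. On these sets, normalized functions of bounded energy are bounded in $L^4$. So no mass is lost in the limit, and the compactness argument of i) applies.
\end{proof}

\section{Radial fields on model disks}\label{radial}

We prove the two facts stated after \eqref{Lm}, writing $G=G_\kappa$ and $\Lambda=\Lambda[m]$. In the area variable $s$ one has $G=4\pi^2\theta^2$. For the potential $\frac1{2\pi}m\,dt$, the energy of $g(s)e^{ikt}$ is therefore
$$
\int_0^V\Big(G|g'|^2+\frac{(2\pi k-m)^2}{G}|g|^2\Big)ds .
$$
If $0\le m\le\pi$, then $|2\pi k-m|\ge m$ for all $k\in\Z$. This proves the first fact.

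By Rellich's theorem on the disk, the minimum in \eqref{Lm} is attained and $\Lambda>0$. A minimizer $g$ can be chosen positive on $(0,V]$. It satisfies $(Gg')'=(m^2/G-\Lambda)g$ and $g'(V)=0$. For constant $m$, the bound $|X|<m$ in the next lemma appears in \cite[Lemma 3.3]{MPS}; for a constant field see \cite{CLPS}.

\begin{lemma}
The function $X=Gg'/g$ extends continuously to $[0,V]$ and satisfies \eqref{riccati}.
\end{lemma}

\begin{proof}
The differential equation and the condition $X(V)=0$ follow from those for $g$.

\smallskip
We show that $X<m$. The function $U=X-m$ is strictly decreasing near any point where $U\ge0$, because $X'\le-\Lambda$ at such a point. So if $U(s_0)\ge0$, then $U>0$ on $(0,s_0)$. There $U'\le-U^2/G$, that is, $(1/U)'\ge1/G$. This is impossible, since $1/U>0$ and $1/G$ is not integrable at $0$.

\smallskip
We show that $Z=X+m$ is positive. Almost everywhere
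$$
Z'=\frac{m-X}{G}\,Z+m'-\Lambda ,
$$
so $(\rho Z)'=\rho\,(m'-\Lambda)$ for a positive integrating factor $\rho$. As $m$ is concave, $\rho Z$ is first non-decreasing and then non-increasing. Also $Z(V)>0$. If $m'(0^+)\le\Lambda$, then $\rho Z$ is non-increasing, hence positive. Otherwise it suffices to find points arbitrarily close to $0$ where $Z>0$. There are two cases.
\begin{itemize}
\item If $m(0)>0$, then $X>0$ at points arbitrarily close to $0$. Otherwise $g$ would be non-increasing near $0$, and $\int m^2g^2/G$ would be infinite.
\item If $m(0)=0$, then $m^2/G$ is bounded and tends to $0$ as $s\to0$. So $g$ is the ground state of a Schr\"odinger operator with bounded potential on the disk, and it is $C^1$ and positive at the center. Integrating the equation gives $X(s)=-\Lambda s+o(s)$. Since $m'(0^+)>\Lambda$, we get $Z>0$ near $0$.
\end{itemize}

Now $|X|<m$, so $X+\Lambda s$ is increasing and bounded. Hence $X(0^+)$ exists and $(m^2-X^2)/G$ is integrable, which forces $|X(0^+)|=m(0)$. If $m(0)>0$, the argument of the first case shows that the sign is positive. Thus $X(0^+)=m(0)$.
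\end{proof}

\end{document}
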